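\documentclass[12pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\PP{\mathbf P}

\begin{document}

\title[A short proof of mild mixing along polynomials]
{A short proof of topological mild mixing of all orders along polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Shao proved that a minimal action of an abelian group, whose
non-identity elements are minimal and mixing along an IP-set, is mixing of all
orders along polynomials on that IP-set. We give a short proof. It consists of
one lemma on open sets and a minimal counterexample argument in a lexicographic
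order on single polynomials. It uses neither weight vectors nor the polynomial
van der Waerden theorem, and the only theorem it quotes is Hindman's. The same
argument shows that, under weak mixing, polynomial hitting time sets have lower
Banach density one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\
\medskip

The finite sums $n_{i_1}+\dots+n_{i_r}$, $i_1<\dots<i_r$, of a sequence of
non-zero integers form an {\em IP-set}, and a subset of $\Z$ that meets every
IP-set is an {\em IP$^*$-set}. These sets describe mild mixing, a property of
measure preserving systems due to Furstenberg and Weiss \cite{FW77}. Furstenberg
\cite{F} showed that a mildly mixing system is mildly mixing of all orders. This
was extended to polynomial iterates by Bergelson \cite{B87}, and to commuting
transformations by Bergelson and McCutcheon \cite{BM00}.

The topological notion comes from Glasner and Weiss \cite{GW06} and from Huang
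and Ye \cite{HY04}. For a minimal homeomorphism $T$ of a compact metric space
$X$, {\em topological mild mixing} amounts to requiring that
$$N_T(U,V)=\{n\in\Z: U\cap T^{-n}V\neq\emptyset\}$$
be an IP$^*$-set for all non-empty open $U,V\subseteq X$. Results of higher order
were first found for weakly mixing minimal systems. Glasner \cite{G94} treated
linear iterates, with other proofs in \cite{Moo,KO}, and Huang, Shao and Ye
\cite{HSY19} treated polynomial iterates and nilpotent groups. The mildly mixing
case was settled by Cao and Shao \cite{CS}.

\subsection{Main results}\
\medskip

We give a new proof of the theorems of Cao and Shao. Polynomials that map $\Z$
into $\Z$ are called {\em integral}. For one transformation the result reads as
follows.

\begin{thm}[{\cite[Theorem 1.3]{CS}}]\label{thm-one}
Let $(X,T)$ be minimal and topologically mildly mixing. Let $p_1,\dots,p_k$ be
non-constant integral polynomials whose pairwise differences are non-constant.
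If $U,V_1,\dots,V_k\subseteq X$ are non-empty and open, then
$$\{n\in\Z: U\cap T^{-p_1(n)}V_1\cap\dots\cap T^{-p_k(n)}V_k\neq\emptyset\}$$
is an IP$^*$-set.
\end{thm}

Now let $\Gamma$ be an abelian group with unit $e$ acting on $X$. Take
$T_1,\dots,T_d\in\Gamma$ and integral polynomials $p_{i,j}$, and put
\begin{equation}\label{eq-g}
g_i(n)=T_1^{p_{i,1}(n)}\cdots T_d^{p_{i,d}(n)},\qquad 1\le i\le k.
\end{equation}
We call $g_1,\dots,g_k$ {\em non-degenerate} if none of the maps $g_i$ and
$g_ig_j^{-1}$ $(i\neq j)$ from $\Z$ to $\Gamma$ is constant. We are interested in
the set
\begin{equation}\label{eq-R}
\{n\in\Z: U\cap g_1(n)^{-1}V_1\cap\dots\cap g_k(n)^{-1}V_k\neq\emptyset\}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.6]{CS}}]\label{thm-group}
Suppose that every $T\in\Gamma\setminus\{e\}$ is minimal and topologically mildly
mixing, and that $g_1,\dots,g_k$ are non-degenerate. Then \eqref{eq-R} is an
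IP$^*$-set for all non-empty open $U,V_1,\dots,V_k$.
\end{thm}

Both follow from the main theorem of \cite{CS}, which concerns mixing along one
fixed IP-set. That is the theorem we prove; see Theorem \ref{main}.

\medskip

The proof in \cite{CS} is a PET-induction \cite{B87} on the weight vectors of
families of polynomials. It starts from the linear case, which has its own
induction. Each later step has two rounds. The first uses the IP polynomial van
der Waerden theorem of Bergelson and Leibman \cite{BL96,BL99} to show that each
single polynomial is mixing. The second feeds this into a lemma on nested open
sets. The extension to generalized polynomials by Cao and Zhao \cite{CZ} also
rests on weight vectors and on a van der Waerden theorem. Two observations let us
do without all this.

\begin{enumerate}
\item {\em The first round is unnecessary.} We attach an open set to each
differenced polynomial $f(m)^{-1}f(n+m)$, instead of one to $f$. If $f$ is not
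linear, a suitable $m$ gives a polynomial that has not been used before, and its
open set can be chosen freely. If $f$ is linear, the mixing that we need is the
hypothesis of the theorem.
\item {\em Families need no weights.} We well-order $\Gamma$ arbitrarily and
order single polynomials lexicographically by their coefficients. Differencing a
family relative to its largest member $g$ produces only polynomials smaller than
$g$. The linear case needs no separate treatment.
\end{enumerate}

The remaining ideas are borrowed. The differencing operation is that of
Bergelson's PET-induction; what changes is the reason why it terminates. Covering
$X$ by translates of $U$, and preparing one return time for each translate, is
the method of \cite{Moo,KO,HSY19,CS}. For recurrence it appears already in
\cite{BPT}. In particular, the computation in Step 2 of Lemma \ref{lem-key} is the
one that ends the proof in \cite[Section 6]{CS}, and that lemma may be viewed as
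a mixing counterpart of the topological van der Corput theorem of Bergelson and
Richter \cite[Theorem 4.3]{BR}. The distinctness of the shifts of a non-linear
polynomial is also exploited in \cite{HSY19,CS,HSY23}.

\subsection{The organization of the paper}\
\medskip

Section \ref{sec-pre} fixes notation and records two properties of IP-sets.
Section \ref{sec-stat} states the main theorem and derives its consequences.
Section \ref{sec-order} sets up the induction, and Section \ref{sec-proof}
contains the proof. In Section \ref{sec-further} we apply the same proof to two
questions from \cite{CS}.

\section{Preliminaries}\label{sec-pre}

\subsection{Topological transformation groups}\
\medskip

By a {\em system} $(X,\Gamma)$ we mean an action of a group $\Gamma$ by
homeomorphisms on a compact metric space $X$. It is {\em minimal} if all orbits
are dense. In that case the translates of a non-empty open set $U$ cover $X$, so
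by compactness
\begin{equation}\label{eq-cover}
X=t_1^{-1}U\cup\dots\cup t_J^{-1}U\quad\text{for some }t_1,\dots,t_J\in\Gamma.
\end{equation}

\subsection{IP systems}\
\medskip

Write $\F$ for the collection of non-empty finite subsets of $\N$, and
$\alpha<\beta$ for $\max\alpha<\min\beta$. An {\em IP-ring} $\F^{(1)}$ consists of
the non-empty finite unions of the terms of a sequence $\alpha_1<\alpha_2<\cdots$
in $\F$. Discarding finitely many terms shows that
$\{\alpha\in\F^{(1)}:\alpha>\alpha_0\}$ is an IP-ring for each $\alpha_0\in\F$.

\begin{thm}[Hindman \cite{Hi74}; see {\cite[Chapter 8]{F}}]
If an IP-ring is divided into finitely many classes, then some class contains an
IP-ring.
\end{thm}

Fix any sequence $\{n_i\}$ of integers. Put $n_\alpha=\sum_{i\in\alpha}n_i$ and
$A=\{n_\alpha\}_{\alpha\in\F}$.

\begin{de}
A set $E\subseteq\Z$ is {\em large} if every IP-ring contains some $\alpha$ with
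$n_\alpha\in E$. A homeomorphism $T$ is {\em mixing along $A$} if $N_T(U,V)$ is
large for all non-empty open $U,V$.
\end{de}

The large sets form the family denoted by $\G_A^*$ in \cite{CS}. Clearly $\Z$ is
large, and so is every superset of a large set. We need two more facts, in which
$R-m=\{n:n+m\in R\}$.

\begin{lem}\label{lem-large}\
\begin{enumerate}
\item[(L1)] The intersection of two large sets is large.
\item[(L2)] If $R\subseteq\Z$ is not large, then there is a set $B\subseteq\Z$
that meets every large set and is such that $\bigcup_{j=1}^J(R-m_j)$ is not large
for any $m_1,\dots,m_J\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(L1) Let $E,E'$ be large. By Hindman's theorem, a given IP-ring contains an
IP-ring on which $n_\alpha$ lies always in $E$ or never in $E$. As $E$ is large,
the first case holds. As $E'$ is large, one of these $n_\alpha$ lies in $E'$.

(L2) Choose an IP-ring $\F^{(1)}$ such that $B=\{n_\alpha:\alpha\in\F^{(1)}\}$
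misses $R$. By definition, $B$ meets every large set. Let $m_j=n_{\beta_j}$ with
$\beta_j\in\F^{(1)}$. The $\alpha\in\F^{(1)}$ with $\alpha>\beta_j$ for all $j$
form an IP-ring, and they satisfy $n_\alpha+m_j=n_{\alpha\cup\beta_j}\notin R$ for
all $j$.
\end{proof}

\section{Statements of main results}\label{sec-stat}

\subsection{The main theorem}\
\medskip

\begin{thm}\label{main}
Let $(X,\Gamma)$ be a minimal system with $\Gamma$ abelian, and suppose that every
$T\in\Gamma\setminus\{e\}$ is mixing along $A$. Let $g_1,\dots,g_k$ in
\eqref{eq-g} be non-degenerate. Then the set \eqref{eq-R} is large for all
non-empty open $U,V_1,\dots,V_k$. Equivalently, for every IP-ring $\F^{(1)}$ and
every $\alpha_0\in\F$ there is $\alpha\in\F^{(1)}$ with $\alpha>\alpha_0$ and
$$U\cap g_1(n_\alpha)^{-1}V_1\cap\dots\cap g_k(n_\alpha)^{-1}V_k\neq\emptyset.$$
\end{thm}

This contains \cite[Theorem 3.2]{CS}, where every $T\neq e$ is assumed to be
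minimal. That assumption makes $(X,\Gamma)$ minimal, since non-degeneracy forces
$\Gamma\neq\{e\}$.

\subsection{Corollaries}\
\medskip

\begin{proof}[Proof of Theorems \ref{thm-one} and \ref{thm-group}]
Any IP-set contains an IP-set $A$ whose generators are all positive or all
negative. For such $A$, each set $\{n_\alpha:\alpha\in\F^{(1)}\}$ is an IP-set, so
IP$^*$-sets are large. In the setting of Theorem \ref{thm-group}, Theorem
\ref{main} therefore shows that \eqref{eq-R} meets $A$, as required. For Theorem
\ref{thm-one}, let $\Z$ act by the powers of $T$ and argue in the same way. Here
$N_{T^r}(U,V)$ is an IP$^*$-set for $r\neq0$, because multiplying an IP-set by $r$
gives an IP-set.
\end{proof}

\begin{cor}[{\cite[Corollary 3.5]{CS}}]
In the setting of Theorem \ref{main}, let $\F^{(1)}$ be an IP-ring. The points $x$
for which $\{(g_1(n_\alpha)x,\dots,g_k(n_\alpha)x):\alpha\in\F^{(1)}\}$ is dense
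in $X^k$ form a dense $G_\delta$ set.
\end{cor}

\begin{proof}
Each open set $\bigcup_{\alpha\in\F^{(1)}}\bigcap_i g_i(n_\alpha)^{-1}V_i$ is
dense by Theorem \ref{main}. Intersect these sets over all $V_1,\dots,V_k$ in a
countable base, and apply Baire's theorem.
\end{proof}

\section{The induction and an example}\label{sec-order}

\subsection{The $\Gamma$-polynomial group}\
\medskip

Fix $D\in\N$, and let $\PP$ be the group, under pointwise multiplication, of the
maps
$$f(n)=a_1^{\binom n1}a_2^{\binom n2}\cdots a_D^{\binom nD},
\qquad a_1,\dots,a_D\in\Gamma.$$
We call them {\em polynomials}, and write $e$ also for the unit of $\PP$. The
{\em coefficients} $a_i$ are determined successively by $f(1),\dots,f(D)$, and
they multiply when polynomials are multiplied. The {\em degree} of $f\neq e$ is
the largest $s$ with $a_s\neq e$. For $m\in\Z$ put
$$(\sigma_mf)(n)=f(m)^{-1}f(n+m).$$
The identity $\binom{n+m}{r}=\sum_{i=0}^r\binom ni\binom m{r-i}$ shows that
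$\sigma_mf\in\PP$, with $i$-th coefficient $\prod_{r\ge i}a_r^{\binom m{r-i}}$. The
map $\sigma_m$ is a bijection of $\PP$, with inverse $\sigma_{-m}$. If $f$ has
degree $s$, the formula for the coefficients gives:
\begin{enumerate}
\item[(P1)] $\sigma_mf$ and $f$ have the same coefficients of index at least $s$.
In particular, $\sigma_mf=f$ if $s=1$.
\item[(P2)] If $s\ge2$, the coefficient of index $s-1$ of $\sigma_mf$ is
$a_{s-1}a_s^m$.
\end{enumerate}

\subsection{The order}\
\medskip

Fix a well-ordering of the set $\Gamma$. It need not respect the group law; for
countable $\Gamma$, any enumeration will do. For distinct $h,g\in\PP$, write
$h\prec g$ if $h$ has the smaller coefficient at the largest index where their
coefficients differ. This is a lexicographic order on $\Gamma^D$, so it
well-orders $\PP$.

\begin{lem}\label{lem-order}
If $h\prec g$, then $\sigma_m(hg^{-1})\,g\prec g$ for every $m\in\Z$.
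\end{lem}

\begin{proof}
The largest index where $h$ and $g$ differ is the degree $s$ of $hg^{-1}$. By
(P1), the polynomials $\sigma_m(hg^{-1})\,g$ and $(hg^{-1})g=h$ have the same
coefficients of index at least $s$. So they compare with $g$ in the same way.
\end{proof}

\subsection{Example: the family $\{0,n^2,2n^2\}$}\
\medskip

Take $\Gamma=\Z$, written additively and enumerated as $0,1,-1,2,-2,\dots$. One
step of the induction deletes the largest member $g$ of the family and replaces
each other member $h$ by finitely many polynomials $\sigma_m(h-g)+g$. At first
$g=2n^2$, and we obtain polynomials $-4mn$ and $n^2-2mn$. From then on, each step
deletes one quadratic, leaves the other quadratics unchanged, and replaces linear
polynomials by linear ones. When no quadratic is left, each step just deletes one
member.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $(X,\Gamma)$ be as in the theorem. If $X$ is a point there is nothing to
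prove, so let $O,O'\subseteq X$ be disjoint non-empty open sets. Note that
\begin{equation}\label{eq-avoid}
\{m\in\Z:a^m\neq b\}\ \text{ is large for all }a,b\in\Gamma\text{ with }a\neq e,
\end{equation}
since this set contains $N_a(O,bO')$.

Call a finite set $S\subseteq\PP$ {\em good} if
$$\Big\{n\in\Z:\bigcap_{f\in S}f(n)^{-1}V_f\neq\emptyset\Big\}$$
is large for every choice of non-empty open sets $V_f$, $f\in S$. The empty set is
good. For $g\in\PP$, the set $S$ is good if and only if $Sg$ is good, as one sees
by applying the homeomorphism $g(n)^{-1}$ to the intersection.

\begin{lem}\label{lem-key}
Let $Q\subseteq\PP\setminus\{e\}$ be finite. If $\bigcup_{j=1}^J\sigma_{m_j}Q$ is
good for all $J\in\N$ and $m_1,\dots,m_J\in\Z$, then $Q\cup\{e\}$ is good.
\end{lem}

\begin{proof}
Suppose that for some non-empty open sets $U$ and $V_f$ the set
$$R=\Big\{n\in\Z: U\cap\bigcap_{f\in Q}f(n)^{-1}V_f\neq\emptyset\Big\}$$
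is not large. Take $B$ as in (L2) and $t_1,\dots,t_J$ as in \eqref{eq-cover}.

\medskip
\noindent{\bf Step 1.} {\em There are $m_1,\dots,m_J\in B$ and non-empty open sets
$W_q$, $q\in\PP$, with}
\begin{equation}\label{eq-W}
f(m_j)\,t_j\,W_{\sigma_{m_j}f}\subseteq V_f\qquad(f\in Q,\ 1\le j\le J).
\end{equation}

Start with $W_q=X$ for all $q$. For $j=1,\dots,J$ in turn we choose $m_j$ and
shrink finitely many of the $W_q$; shrinking preserves the inclusions already
obtained. At stage $j$, we claim that for each $f\in Q$ the set
$$E_f=\{m\in\Z: W_{\sigma_mf}\cap(f(m)t_j)^{-1}V_f\neq\emptyset\}$$
is large.
\begin{itemize}
\item If $f$ has degree $1$, then $f(n)=a^n$ with $a\neq e$, and $\sigma_mf=f$. So
$E_f=N_a(t_jW_f,V_f)$, which is large by hypothesis.
\item If $f$ has degree at least $2$, then (P2) and \eqref{eq-avoid} show that
$\{m:\sigma_mf\neq q\}$ is large for each $q\in\PP$. Only finitely many $q$ have
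$W_q\neq X$. So by (L1) the set $\{m:W_{\sigma_mf}=X\}$ is large, and it is
contained in $E_f$.
\end{itemize}
By (L1) we can pick $m_j\in B\cap\bigcap_{f\in Q}E_f$. For each $f\in Q$, replace
$W_{\sigma_{m_j}f}$ by its intersection with $(f(m_j)t_j)^{-1}V_f$. As
$\sigma_{m_j}$ is injective, different $f$ affect different sets, so all the $W_q$
remain non-empty. This gives \eqref{eq-W}.

\medskip
\noindent{\bf Step 2.} {\em The set $\bigcup_{j=1}^J(R-m_j)$ is large.}
\medskip

By assumption $Q'=\bigcup_j\sigma_{m_j}Q$ is good. So for every $n$ in some large
set there is $x\in X$ with $q(n)x\in W_q$ for all $q\in Q'$. Given such $n$ and
$x$, choose $j$ with $t_jx\in U$. By \eqref{eq-W},
$$f(n+m_j)\,t_jx=f(m_j)\,t_j\,(\sigma_{m_j}f)(n)\,x\in V_f
\qquad\text{for all }f\in Q.$$
Thus the point $t_jx$ shows that $n+m_j\in R$. This proves Step 2, which
contradicts the choice of $B$.
\end{proof}

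\begin{proof}[Proof of Theorem \ref{main}]
We claim that every finite subset of $\PP$ is good. If not, choose a set $S$ that
is not good and whose largest element $g$ is as small as possible. Put
$Q=\{hg^{-1}:h\in S,\ h\neq g\}$, and let $m_1,\dots,m_J\in\Z$. By Lemma
\ref{lem-order}, all elements of $\big(\bigcup_j\sigma_{m_j}Q\big)g$ are smaller
than $g$. So this set is good, and hence so is $\bigcup_j\sigma_{m_j}Q$. By Lemma
\ref{lem-key}, $Q\cup\{e\}=Sg^{-1}$ is good. Hence $S$ is good, a contradiction.

Now let $D$ bound the degrees of the $p_{i,j}$. Each $p_{i,j}$ is an integer
combination of $\binom n0,\dots,\binom nD$, so $f_i=g_i(0)^{-1}g_i$ lies in $\PP$.
Non-degeneracy says that $e,f_1,\dots,f_k$ are distinct. They form a good set, and
taking $V_e=U$ and $V_{f_i}=g_i(0)^{-1}V_i$ shows that \eqref{eq-R} is large.
\end{proof}

\section{Further discussions}\label{sec-further}

The upper and lower Banach densities $BD^*(E)$ and $BD_*(E)$ of $E\subseteq\Z$ are
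the upper and lower limits of $|E\cap I|/|I|$ over intervals $I$ with
$|I|\to\infty$. A set $E$ is {\em thickly syndetic} if $\bigcap_{i=0}^L(E-i)$ has
bounded gaps for every $L$.

Suppose that $\Gamma$ is nilpotent and that all its non-identity elements are
minimal and weakly mixing. Then \eqref{eq-R} has bounded gaps \cite{HSY19}. Cao and
Shao \cite[Section 7]{CS} ask whether it is thickly syndetic, and whether it has
lower Banach density one. For one transformation and polynomials with integer
coefficients, thick syndeticity follows from the structure theorem
\cite[Theorem A]{GKLMRR}. Our proof answers both questions for abelian $\Gamma$.
We do not treat the non-abelian case here.

\begin{thm}
Let $\Gamma$ be abelian, let every $T\in\Gamma\setminus\{e\}$ be minimal and weakly
mixing, and let $g_1,\dots,g_k$ be non-degenerate. For all non-empty open
$U,V_1,\dots,V_k$, the set \eqref{eq-R} has lower Banach density one. In
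particular, it is thickly syndetic.
\end{thm}

\begin{proof}
Section \ref{sec-proof} used only the following facts about large sets: they
include $\Z$ and the sets $N_T(U,V)$ with $T\neq e$, they are closed under taking
supersets, and they satisfy (L1) and (L2). Now call $E$ large if $BD_*(E)=1$. By
Huang and Ye \cite{HY04}, $BD_*(N_T(U,V))=1$ whenever $T$ is minimal and weakly
mixing and $U,V$ are non-empty and open. The other facts are clear, except (L2).

For (L2), let $C=\Z\setminus R$ have $BD^*(C)>0$. Furstenberg's correspondence
principle \cite{F} gives a measure preserving system $(Y,\mu,\tau)$ and a set $Z$
with $\mu(Z)=BD^*(C)$ such that
$$BD^*\Big(\bigcap_{m\in F}(C-m)\Big)\ge\mu\Big(\bigcap_{m\in F}\tau^{-m}Z\Big)
\quad\text{for all finite }F\subseteq\N.$$
Bergelson's intersectivity theorem \cite{B85} states that if $Z_1,Z_2,\dots$ are
sets of the same positive measure in a probability space, then there is
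$B\subseteq\N$ of positive upper density such that $\bigcap_{m\in F}Z_m$ has
positive measure for all finite $F\subseteq B$. Apply it to $Z_m=\tau^{-m}Z$. Then
$B$ meets every large set. For finite $F\subseteq B$, the complement of
$\bigcup_{m\in F}(R-m)$ has positive upper Banach density, so this union is not
large. This proves (L2), and Section \ref{sec-proof} gives the first assertion.

Finally, if $BD_*(E)=1$, then $\bigcap_{i=0}^L(E-i)$ has lower Banach density one
as well, so it has bounded gaps.
\end{proof}

\end{document}
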